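# Multi-agent Path Planning and Sparse Time Expansion

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper studies the problem of moving $n$ interchangeable agents to $n$ goals in the least possible time, on a graph with $V$ vertices and $E$ edges. Yu and LaValle solve it in $O(nVE\log V)$ time with a time-expanded network that may need $\Theta(V)$ copies of every vertex. Almost-linear flow algorithms lower this to $(VE)^{1+o(1)}$. We show that $4n$ copies of every vertex suffice. The copies depend on neither the goals nor the deadline, and they preserve the least total distance for every deadline. This gives a deterministic $(nE)^{1+o(1)}$ time algorithm. On sparse graphs, this running time is optimal up to the $o(1)$ term for algorithms that list the moves. For denser graphs, we show that all late moves can be confined to a sparse subgraph, which gives a randomized algorithm with running time $(V^{4/3}E^{2/3})^{1+o(1)}\le V^{8/3+o(1)}$.

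## I. INTRODUCTION

Picture ten identical robots that must reach ten goals in a large maze. The standard way to finish as early as possible is to copy the maze once per time step and push a flow through the copies. If the journey takes ten thousand steps, every cell is copied ten thousand times, although only ten robots can ever use it. Can we tell in advance at which few times a cell may be needed? Distances alone do not seem to settle this, because an optimal plan may involve detours, queues, and robots that push one another off goals.

In this paper, we show that distances do settle it. Our starting point is the main result of Yu and LaValle [1]. They prove that $n+\ell-1$ time steps always suffice, where $\ell$ is the largest distance between a start and a goal. From this they obtain a feasible plan in $O(nVE)$ time and a plan of optimal makespan $T^*$ in $O(nVE\log V)$ time. Running an almost-linear flow algorithm [7], [8] on their network takes $(T^*E)^{1+o(1)}$ time, which to our knowledge is the best general bound so far. The number of time steps cannot be reduced, so we reduce the number of copies and arcs instead.

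| Method | Worst-case time for an optimal makespan |
|---|---|
| [1], augmenting paths | $O(nVE\log V)$ |
| [1] with the flow algorithm of [8] | $(VE)^{1+o(1)}$ |
| Theorem 9, augmenting paths | $O(n^2E)$ |
| Theorem 9, deterministic | $(nE)^{1+o(1)}$ |
| Theorem 14, randomized | $(V^{4/3}E^{2/3})^{1+o(1)}$ |

The better of the last two bounds is polynomially smaller than $VE$ unless $n=V^{1-o(1)}$ and $E=V^{1+o(1)}$. In that remaining range, a plan can need $V^{2-o(1)}$ moves.

Among related results, distance optimal plans of makespan at most $n+\ell-1$ are studied further in [2]. Calvi, Le Bodic, McGuire and Lam [3] prove the makespan bound $V-n$ on trees. Ma [4] shows that minimizing the sum of arrival times is NP-hard. Practical makespan optimal solvers prune the network of [1] and reuse flows [5], or expand runs of consecutive copies together during a search [6].

On the network flow side, Hoppe and Tardos [9] solve the related quickest transshipment problem, in which terminals have unlimited storage. With $\Theta(n)$ terminals, their method takes $n^3E^{1+o(1)}$ time (see [11]). Condensed time expansions were used for approximation by Fleischer and Skutella [10], and for exact feasibility tests on temporal networks by Sheridan and Chawla [11]. Our uncrossing lemma is akin to the result in [10] that intermediate storage is unnecessary. For dense graphs, we use random hubs in the manner of [12], Karger's matroid sampling argument [13], sparse connectivity certificates [14], [15], and the multipath preservers of Bilò et al. [16].

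The paper makes three contributions. First, we find at most $4n$ entry times per vertex that suffice for all goals and deadlines, and we deduce a sharper form of the bound $n+\ell-1$. Second, we compute any point of the tradeoff between makespan and total distance in $(nE)^{1+o(1)}$ time. Third, we give a subcubic algorithm for the optimal makespan on all graphs.

Section II defines the problems, and Section III prepares the network flow tools. Section IV proves the bound on entry times, which Section V turns into algorithms. Section VI treats dense graphs, and Section VII concludes.

## II. PERMUTATION INVARIANT PATH PLANNING PROBLEMS

Let $G=(V,E)$ be a connected, undirected, simple graph with at least two vertices. As in [1], $V$ and $E$ also denote the sizes of these sets. No geometric assumption is made. We write $d(x,y)$ for the distance, $N[X]$ for the closed neighborhood of $X$, and $\partial X=N[X]\setminus X$. We also write $a^+=\max(a,0)$, and $\vee,\wedge$ for the pointwise maximum and minimum.

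Let $S,C\subseteq V$ be sets of $n\ge1$ starts and $n$ goals, which may overlap. A *plan with horizon $T$* gives the position of each agent at the times $0,\dots,T$, subject to the following rules.

1. The agents occupy $S$ at time $0$ and $C$ at time $T$.
2. In *step* $t$, from time $t-1$ to time $t$, each agent waits or *moves* to a neighbor, which it then *enters*.
3. No two agents occupy the same vertex at the same time.

Agents may pass through goals, as they can in the network of [1]. The *total distance* of a plan is its number of moves.

Head-on collisions need no separate treatment (see also [6]). Two agents that would swap along an edge can wait and exchange their remaining paths instead. This only deletes moves, and all swaps can be removed in $O(nT)$ time.

Some plan always exists. Take a path from an occupied non-goal to an empty goal. Move the last agent on the path to its end, and then move each earlier agent on it to the place just vacated. This fills one more goal.

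**Problem 1** *(Optimal Makespan)* Find a plan with the least possible horizon $T^*$.

**Problem 2** *(Optimal Distance with a Deadline)* Given $T$, find a plan with horizon at most $T$ and the least possible total distance $D(T)$, or report that none exists.

## III. TIME EXPANSION AND NETWORK FLOW

### A. Flows and Potentials

The time-expanded network has nodes $(x,t)$ for $x\in V$ and $0\le t\le T$, and arcs $(x,t-1)\to(y,t)$ for $y\in N[x]$. Plans are the families of $n$ node-disjoint paths from $S\times\{0\}$ to $C\times\{T\}$. They become integral flows when each node is split into an entry half and an exit half, joined by an arc of capacity one. By [8], an integral minimum cost maximum flow in a network with $m$ arcs and polynomially bounded integer data can be computed deterministically in $m^{1+o(1)}$ time.

For $\kappa\ge0$ and $p,q:V\to\mathbb Z$, let
$$
\Phi_\kappa p(y)=\min_{x\in N[y]}\bigl(p(x)+\kappa[x\ne y]\bigr),\qquad
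c_\kappa(p,q)=\sum_{y\in V}\bigl(q(y)-\Phi_\kappa p(y)\bigr)^+,
$$
where $[x\neq y]$ is the indicator of $x\ne y$. Note that $\Phi_\kappa p\le p$. Write $p(X)=\sum_{x\in X}p(x)$. When a move in step $t$ has integer cost $\kappa_t\ge 0$, define
$$
J(p_0,\dots,p_T)=p_0(S)+\sum_{t=1}^Tc_{\kappa_t}(p_{t-1},p_t)-p_T(C).
$$

**Lemma 3** *Suppose that a plan with horizon $T\ge1$ exists. Then $J$ has a minimizer with nonpositive integer values. Every minimizer and every minimum cost plan satisfy the following for $1\le t\le T$.*

*(a) If $p_t(y)>\Phi_{\kappa_t}p_{t-1}(y)$, then $y$ is occupied at time $t$.*

*(b) If an agent goes from $x$ to $y$ in step $t$, where $x=y$ is allowed, then*
$$p_{t-1}(x)+\kappa_t[x\ne y]=\Phi_{\kappa_t}p_{t-1}(y)\le p_t(y).$$

PROOF. Give the arcs between layers infinite capacity. Then $-J$ is the objective of the dual of the minimum cost flow problem. Here $p_t(y)$ is the potential of the exit half of $(y,t)$, and $\Phi_{\kappa_t}p_{t-1}(y)$ is the largest feasible potential of its entry half. The dual has an integral optimum, and adding a constant to all potentials does not change $J$. Statements (a) and (b) are the complementary slackness conditions. □

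### B. Uncrossing with a Time Shift

We will compare a sequence of potentials with its own shift by one step. For use in Section VI, we allow the graph to lose edges partway through.

Fix $\kappa\ge 0$ and a spanning subgraph $G'$ of $G$. Let $c$ and $c'$ be the function $c_\kappa$ for $G$ and for $G'$, so that $c'\le c$. For $p=(p_0,\dots,p_{m+1})$ with $m\ge1$, define
$$
I_j(p)=p_0(S)+\sum_{t=1}^{j}c(p_{t-1},p_t)+\sum_{t=j+1}^{m+1}c'(p_{t-1},p_t),
$$
$$
\begin{aligned}
p^\uparrow&=(p_0\vee p_1,\ \dots,\ p_{m-1}\vee p_m,\ p_m,\ p_{m+1}),\\
p^\downarrow&=(p_0,\ p_0\wedge p_1,\ \dots,\ p_{m-1}\wedge p_m,\ p_{m+1}).
\end{aligned}
$$

**Lemma 4** *For $1\le j\le m$, we have $I_{j-1}(p^\uparrow)+I_j(p^\downarrow)\le2I_j(p)$.*

PROOF. The following inequalities hold for all functions $p,q,r,\bar p,\bar q$ on $V$, both for $c$ and for $c'$:
$$c(p\vee\bar p,q\vee\bar q)+c(p\wedge\bar p,q\wedge\bar q)\le c(p,q)+c(\bar p,\bar q),\tag{1}$$
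$$(p\vee q)(S)+c(p,p\wedge q)\le p(S)+c(p,q),\tag{2}$$
$$c(p\vee q,q)+c(p\wedge q,r)\le c(p,q)+c(q,r).\tag{3}$$

For (1), use $\Phi(p\wedge\bar p)=\Phi p\wedge\Phi\bar p$, $\Phi(p\vee\bar p)\ge\Phi p\vee\Phi\bar p$, and the submodularity of $(a,b)\mapsto(a-b)^+$.

For (2), the inequality $\Phi p\le p$ gives the pointwise identity $(q-\Phi p)^+=(q-p)^++((p\wedge q)-\Phi p)^+$.

For (3), fix a vertex and let $\alpha=\Phi p$ and $\beta=\Phi q\le q$ there. The vertex contributes at most $(q-(\alpha\vee\beta))^++(r-(\alpha\wedge\beta))^+$ to the left side. If $\alpha\ge\beta$, this is its contribution to the right side. If $\alpha<\beta$, it is at most $(q-\beta)+(\beta-\alpha)+(r-\beta)^+$, which is again that contribution.

Now, for $1\le t\le m-1$, apply (1) to steps $t$ and $t+1$ of $p$. This bounds step $t$ of $p^\uparrow$ plus step $t+1$ of $p^\downarrow$. Use $c$ when $t<j$, and use $c'$ together with $c'\le c$ when $t\ge j$. Apply (2) to $p_0,p_1$, and apply (3) with $c'$ to $p_{m-1},p_m,p_{m+1}$. Sum these inequalities and add $p_0(S)+c'(p_m,p_{m+1})$ to both sides. □

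## IV. A LINEAR NUMBER OF ENTRY TIMES PER VERTEX

Fix a vertex $v$, and let $d_1\le\dots\le d_n$ be its distances from the starts. Think of these numbers as arrival times at a queue in which each service takes two steps. We run the queue once forward and once backward in time:
$$
a_1=d_1,\quad a_i=\max(d_i,a_{i-1}+2),\qquad
b_n=d_n,\quad b_i=\min(d_i,b_{i+1}-2).
$$
Let $B_v$ be the set of nonnegative numbers among $a_i,\ a_i+1,\ b_i-1,\ b_i$ for $1\le i\le n$. Then $|B_v|\le4n$, and $0\in B_v$ whenever $v\in S$.

**Lemma 5** *Let $t,\rho\ge0$ be integers. If at least $\rho+1$ starts $s$ satisfy $|d(s,v)-t|\le\rho$, then $t\in B_v$.*

PROOF. One of the intervals $[t-\rho,t]$ and $[t,t+\rho]$ contains $q\ge(\rho+1)/2$ of the $d_i$. Suppose it is the first, and let $i$ be the last index with $d_i$ in it. Then $a_i\ge t-\rho+2(q-1)$, so $d_i\le t\le a_i+1$. By induction on $i$, every integer in $[d_i,a_i+1]$ equals $a_{i'}$ or $a_{i'}+1$ for some $i'\le i$. Hence $t\in B_v$. The second case is symmetric and uses the $b_i$. □

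The key fact is that a move in the last step can always be accounted for by such a group of starts.

**Lemma 6** *Suppose that a plan with horizon $T\ge1$ exists. Then there is one of total distance $D(T)$ with the following property. For every vertex $v$ entered in step $T$, there is an integer $\rho\ge0$ such that at least $\rho+1$ starts $s$ satisfy $|d(s,v)-T|\le\rho$.*

PROOF. Let $L=n+1$. Charge $L+1$ for a move in step $T$ and $L$ for any earlier move, and take a minimum cost plan. At most $n$ moves occur in step $T$, so this plan has total distance $D(T)$.

(Monotone potentials) Among the nonpositive integer minimizers of $J$, take $p$ with the largest sum of values. If $T\ge3$, apply Lemma 4 to $(p_0,\dots,p_{T-1})$ with $G'=G$ and $\kappa=L$, leaving $p_T$ unchanged. It shows that $p^\uparrow$ is also a minimizer. Since $p\le p^\uparrow\le 0$, we get $p^\uparrow=p$, that is,
$$p_0\ge p_1\ge\dots\ge p_{T-2}.\tag{4}$$
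For $T\le2$, (4) is vacuous.

(The last moves) Suppose that an agent moves from $v_{-1}$ to $v_0=v$ in step $T$. If $v_0$ is occupied at time $T-1$, its occupant moves to some $v_1$, and so on. These moves cannot close into a cycle, because the agents on the cycle could all wait at a lower cost. We therefore reach a vertex $w=v_k$, with $k\ge0$, that is empty at time $T-1$. Call the $k+1$ agents making these moves the *train*.

Put $\lambda=p_{T-1}(w)$. If $T\ge2$, Lemma 3(a) gives $\lambda\le p_{T-2}(w)$. With (4), this yields
$$p_t(w)\ge\lambda\qquad(0\le t\le T-1).\tag{5}$$
For $0\le t\le T-1$, define
$$\psi_t(x)=p_t(x)+L\,d(x,w),\qquad A=\{s\in S:\psi_0(s)<\lambda\}.$$
By Lemma 3(b), $\psi$ never decreases along the path of an agent up to time $T-1$. In step $T$, the same lemma gives $p_{T-1}(v_{i-1})+L+1\le p_{T-1}(v_i)$ for $0\le i\le k$. Hence $\psi_{T-1}(v_i)<\lambda$ for $-1\le i<k$. So every agent of the train has $\psi<\lambda$ up to time $T-1$, and in particular it starts in $A$.

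Let $a\in A$ be closest to $w$, and let $r=d(a,w)$. Then $r\ge1$ by (5). Also $r\le T$, because an agent of the train reaches $w$. Put $q=T-r$.

(Finding $q$ more agents) Fix a shortest path $a=x_0,\dots,x_r=w$ and an integer $e$ with $0\le e<q$. Since $e\le T-2$, (4) gives $\psi_e(x_0)<\lambda$. By (5), $\psi_{e+r}(x_r)\ge\lambda$. So there is an $i\ge 1$ such that, with $t=e+i$ and $y=x_i$,
$$\psi_{t-1}(x_{i-1})<\lambda\le\psi_t(y).$$
It follows that
$$\Phi_Lp_{t-1}(y)+L\,d(y,w)\le\psi_{t-1}(x_{i-1})<\lambda\le p_t(y)+L\,d(y,w).$$
By Lemma 3(a), some agent is at $y$ at time $t$. If it was at $x$ at time $t-1$, then Lemma 3(b) gives
$$\psi_{t-1}(x)\le\Phi_Lp_{t-1}(y)+L\,d(y,w)<\lambda.$$
Thus this agent starts in $A$, and $(y,t)$ is the first node of its path with $\psi\ge\lambda$. It is not in the train. Since $t+d(y,w)=e+r$, different values of $e$ give different agents. The same equality shows that the agent starts within distance $T-1$ of $w$.

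We have found $q+k+1$ agents that start in $A$ and within distance $T$ of $w$. By the choice of $a$, their starts are at distance at least $T-q$ from $w$. Since $d(v,w)\le k$, the lemma holds with $\rho=q+k$. □

**Theorem 7** *Fix $G$ and $S$. For every goal set $C$ and every $T$ for which a plan with horizon $T$ exists, there is such a plan of total distance $D(T)$ in which each vertex $v$ is entered only in steps belonging to $B_v$. Thus $4n$ entry times per vertex are sufficient. On some instances, $n$ are necessary.*

PROOF. (Sufficiency) Use induction on $T$, for all goal sets at once. The case $T=0$ is trivial. For $T\ge1$, take the plan of Lemma 6. By Lemma 5, its last step is as required. Let $C'$ be the set occupied at time $T-1$. By induction, the first $T-1$ steps can be replaced by a plan to $C'$ that is as required and has no more moves. The agents are interchangeable, so the last step can be appended to this plan.

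(Necessity) Place the starts and goals on distinct leaves of a star. Each agent must enter the center, and no two can do so in the same step. □

Lemma 6 also sharpens the bound $n+\ell-1$ of [1, Theorem 17 and Corollary 25]. Let $\ell_i(g)$ be the $i$-th largest of the distances from $g$ to the starts.

**Corollary 8** *Some plan whose total distance is least over all horizons has horizon at most*
$$\bar T=\max_{g\in C}\ \max_{1\le i\le n}\bigl(\ell_i(g)+i-1\bigr)\le n+\ell-1<2V.$$

PROOF. Let $T$ be the least horizon at which $D(T)$ attains its minimum, and assume $T\ge1$. The plan of Lemma 6 must then enter some $g\in C$ in step $T$. The lemma gives $\ell_{\rho+1}(g)\ge T-\rho$ for some $\rho$. □

## V. EFFICIENT ALGORITHMS FOR OPTIMAL SOLUTIONS

We now build a network from the sets $B_v$. For a horizon $T$, its nodes are the pairs $(v,b)$ with $b\in B_v$ and $b\le T$. Such a node represents $v$ from time $b$ until just before the next element of $B_v$.

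For each node $(v,b)$ and each $u\in N[v]$, let $b'$ be the largest element of $B_u$ below $b$, if there is one. Add an arc $(u,b')\to(v,b)$ of cost $[u\ne v]$. The sources are the nodes $(s,0)$ with $s\in S$, and the sinks are the last nodes of the goals. The network has at most $4nV$ nodes and $4n(V+2E)$ arcs.

**Theorem 9** *Problems 1 and 2 can be solved deterministically in $(nE)^{1+o(1)}$ time. Problem 1 can also be solved by augmenting paths in $O(n^2E)$ time.*

PROOF. (Correctness) Given $n$ node-disjoint paths from the sources to the sinks, interpret an arc $(u,b')\to(v,b)$ as waiting at $u$ until time $b-1$ and being at $v$ at time $b$. At a sink, the agent waits until time $T$. An agent then occupies a vertex only at times represented by a node of its own path. So we obtain a plan whose total distance is the cost of the paths.

Conversely, take the plan of Theorem 7. For each agent, list the nodes $(v,b)$ such that the agent is at $v$ at time $b$. The list contains its start and all of its entries. If $(u,b')$ and $(v,b)$ are consecutive in the list, the agent stays at $u$ during $[b',b-1]$, and so $b'$ is the largest element of $B_u$ below $b$. For the same reason, the list ends at a sink. The lists are therefore disjoint paths of total cost $D(T)$.

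(Running time) The sets $B_v$ are computed in $O(nE)$ time by $n$ breadth-first searches and a bucket sort. The arcs are found in the same time, by merging the sorted lists $B_u$ and $B_v$ for each edge $uv$. By Corollary 8, we may assume $T\le\bar T<2V$. One minimum cost flow computation solves Problem 2, and a binary search on $T$ solves Problem 1.

For the last claim, start with $T=0$ and increase $T$ whenever the search for an augmenting path gets stuck. When a goal receives a new node, extend any flow ending at that goal along the waiting arc. The residual arcs between old nodes do not change, so the search can resume where it stopped. Each of the $n$ augmentations then takes $O(nE)$ time in total. □

**Observation 10** *For $n\le V/2$, there are instances with $E=V-1$ in which every plan has at least $nV/2$ moves.*

PROOF. On a path, put the starts on the first $n$ vertices and the goals on the last $n$. The sum of the positions must grow by $n(V-n)$. □

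Hence, on graphs with $E=O(V)$, such as grid maps, and for $n\le V/2$, the bound $(nE)^{1+o(1)}$ is worst-case optimal up to the $o(1)$ term for algorithms that list the moves.

## VI. OPTIMAL MAKESPAN ON DENSE GRAPHS

When both $n$ and $E$ are large, it pays to remove edges instead of times. We show that, after an initial period, one sparse subgraph serves all starts and goals.

### A. The Subgraph

We use two known results.

*Sparse certificates* [14], [15]. For every integer $\gamma\ge1$, one can find in $O(E)$ time a spanning subgraph of $G$ with $O(\gamma V)$ edges and the following property. If a set of fewer than $\gamma$ vertices separates two other vertices in the subgraph, then it separates them in $G$.

*Multipath preservers* [16]. Consider a rooted digraph with $M$ nodes and nonnegative arc costs, and an integer $h\ge1$. In $O(hM^2(h+\log M))$ time, one can find for every other node $z$ a minimum cost family of $\min(h,\lambda_z)$ arc-disjoint paths from the root to $z$, where $\lambda_z$ is the largest possible number of such paths. All these families together use at most $hM$ arcs.

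Fix an integer $1\le\theta\le V$, and put
$$\tau=2\theta\lceil\log_2V\rceil+2,\qquad h=\lceil5(V/\theta)\ln V\rceil,\qquad\gamma=\lceil V/\theta\rceil^2.$$
Let $H$ be the set obtained by drawing $h$ vertices independently and uniformly.

The *split network* has nodes $x^-$ and $x^+$ for each vertex $x$. It has *vertex arcs* $x^-\to x^+$ of capacity one and cost zero. It also has *edge arcs* $x^+\to y^-$ of infinite capacity and cost one, for all adjacent $x,y$. For each $v$, let $\varphi_v$ be a minimum cost maximum flow from $\{x^-:x\in H\setminus\{v\}\}$ to $v^-$.

No arc can carry more than one unit. We can therefore compute all the $\varphi_v$, as families of paths, by adding a root with a zero cost arc to each $x^-$ with $x\in H$ and applying [16]. If $v\in H$, we discard the one-arc path from the root to $v^-$.

Let $G'$ consist of the certificate and all edges used by these flows. It has $O((\gamma+h)V)$ edges. Write $N'$ and $\partial'$ for neighborhoods and boundaries in $G'$. The certificate gives
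$$|\partial'X|<\gamma\quad\Longrightarrow\quad N'[X]=N[X].\tag{6}$$

### B. Lean Chains

For a start set $S$ and a chain $X_0\subseteq\dots\subseteq X_t$ of vertex sets, put
$$F(X)=|S\setminus X_0|+\sum_{i=1}^t|N[X_{i-1}]\setminus X_i|.$$
Call the chain *lean* if $F(Y)>F(X)$ for every other chain $Y_0\subseteq\dots\subseteq Y_t$ with $Y_i\subseteq X_i$ for all $i$. A prefix of a lean chain is lean. A lean chain also satisfies $X_0\subseteq S$ and $X_i\subseteq N[X_{i-1}]$, since deleting the offending vertices from that set leaves a chain and does not increase $F$.

**Lemma 11** *With probability at least $1-V^{-3}$, the following holds for all $S$, all lean chains $X_0\subseteq\dots\subseteq X_t$ with $t\ge\tau$, and all $v\notin N[X_{t-1}]$. The residual network of $\varphi_v$ has no path to $v^-$ from a node $s^-$ with $s\in X_0$.*

PROOF. Fix $v$. For $Y\subseteq V\setminus\{v\}$, let $\operatorname{rk}(Y)$ be the maximum flow value from $\{y^-:y\in Y\}$ to $v^-$. This is the rank function of a matroid, namely a gammoid [17]. By the max-flow min-cut theorem,
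$$\operatorname{rk}(Y)=\min\{|Q\setminus P|:\ Y\cup N[P]\subseteq Q\subseteq V\setminus\{v\}\}.\tag{7}$$
Independently of $H$ and $S$, fix a set $Z\subseteq V\setminus\{v\}$ that maximizes $|Z|-\theta\operatorname{rk}(Z)$.

(The sample spans $Z$) Suppose that the vertices of $Z$ drawn so far have rank $\operatorname{rk}(Z)-\delta$. By the choice of $Z$, at least $\theta\delta$ vertices of $Z$ lie outside their span. So the next draw lowers $\delta$ by one with probability at least $\theta\delta/V$. After $h$ draws, the expectation of $\delta$ is at most $V(1-\theta/V)^h\le V^{-4}$.

Thus, with probability at least $1-V^{-3}$, the set $H\cap Z$ spans $Z$ for every $v$. In that event, adding any $s\in Z$ to the sources of $\varphi_v$ does not increase the maximum flow, so $s^-$ has no residual path to $v^-$. It remains to prove that $X_0\subseteq Z$.

(The chain starts in $Z$) Let $(P,Q)$ attain (7) for $Z$. Then $\operatorname{rk}(Q)=\operatorname{rk}(Z)$, so $Q=Z$ by the choice of $Z$. In particular, $N[P]\subseteq Z$. Put
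$$m_i=|N[X_i]\setminus Z|,\qquad e_i=|X_i\setminus P|.$$
For $i<t$, we have $v\notin N[X_i]$. Using the pair $(P\cup X_i,\ Z\cup N[X_i])$ in (7) gives $\operatorname{rk}(Z\cup N[X_i])\le\operatorname{rk}(Z)+m_i-e_i$. By the choice of $Z$, $m_i\le\theta(m_i-e_i)$. Hence $m_i\ge e_i$ and $m_i-e_i\ge e_i/\theta$.

For $1\le\sigma\le t$, compare the lean prefix $X_0,\dots,X_\sigma$ with the chain $Y_i=X_i\cap P$. Both $N[Y_{i-1}]$ and $Y_i$ lie in $N[X_{i-1}]\cap Z$. So passing to $Y$ increases the $i$-th term of the sum in $F$ by at most $e_i-m_{i-1}$, and it increases $|S\setminus X_0|$ by $e_0$. The total change is nonnegative, which gives
$$e_\sigma\ge\sum_{i<\sigma}(m_i-e_i)\ge\frac1\theta\sum_{i<\sigma}e_i.$$
If $e_0\ge1$, it follows that $e_\tau\ge(1+1/\theta)^{\tau-1}/\theta>V^2/\theta\ge V$, which is impossible. Hence $X_0\subseteq P\subseteq Z$. □

**Lemma 12** *In the event of Lemma 11, every lean chain $X_0\subseteq\dots\subseteq X_t$ with $t\ge\tau$ satisfies $N[X_t]\setminus N[X_{t-1}]\subseteq N'[X_t]$.*

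PROOF. Suppose that $v\in N[X_t]\setminus N[X_{t-1}]$ and $v\notin N'[X_t]$. We construct a smaller chain without increasing $F$.

Let $f(x^+)$ be the least $i$ with $x\in X_i$. Let $f(x^-)$ be $0$ if $x\in X_0$, and otherwise the least $i\in[1,t]$ with $x\in N[X_{i-1}]$. In both cases, use $t+1$ if there is no such $i$. Then $f(x^-)\le f(x^+)$, and $f(y^-)\le f(x^+)+1$ on every edge arc. Moreover,
$$F(X)=|S\setminus X_0|+\sum_x\bigl(f(x^+)-f(x^-)\bigr).$$

The residual network of $\varphi_v$ has no negative cycle. Let $\pi(z)$ be the least cost of a residual path from $z$ to $v^-$, or $\infty$ if there is none. We claim that $\pi(z)\ge1$ for $z\ne v^-$. If $z$ lies on a path of $\varphi_v$, this holds because there is a residual path of cost at most $-1$ from $v^-$ back to $z$. From any other $z$, a residual path uses forward arcs until it meets such a node or enters $v^-$ by an edge arc, and the claim follows.

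Let $W$ be the set of minimizers of $f+\pi$ among the nodes other than $v^-$. Some neighbor $u$ of $v$ lies in $X_t$, and $f(u^+)+\pi(u^+)\le t+1$. So $f\le t$ on $W$, and in particular $v^+\notin W$. By Lemma 11, $W$ contains no node $s^-$ with $s\in X_0$. We record three further properties.

1. If $y^-\in W$ and $f(y^-)=f(x^+)+1$ on an edge arc, then $x^+\in W$, because $\pi(x^+)\le\pi(y^-)+1$. Every $y^-\in W$ has such an arc, since $1\le f(y^-)\le t$. So $W$ contains a node of the form $x^+$.

2. Every vertex arc entering $W$ carries flow. Otherwise $\pi(x^-)\le\pi(x^+)$ and $f(x^-)\le f(x^+)$, which would put its tail $x^-$ in $W$.

3. Every arc that carries flow out of $W$ is a vertex arc with $f(x^-)<f(x^+)$. Indeed, if an edge arc $x^+\to y^-$ carries flow and $x^+\in W$, then $\pi(y^-)\le\pi(x^+)-1$, so $y^-\in W$ unless $y=v$. The case $y=v$ would give an edge of $G'$ from $x\in X_t$ to $v$, which is excluded. If a vertex arc carries flow, then $\pi(x^+)\le\pi(x^-)$, so it can leave $W$ only when $f(x^-)<f(x^+)$.

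Let $g=f+\mathbf 1_W$. Since $W$ does not contain the sink, at least as much flow leaves $W$ as enters it. Properties 2 and 3 therefore give
$$\sum_x\bigl(g(x^+)-g(x^-)\bigr)^+\le\sum_x\bigl(f(x^+)-f(x^-)\bigr).$$
Put $Y_i=\{x:g(x^+)\le i\}\subseteq X_i$ for $0\le i\le t$. By Property 1, this chain differs from $X$, and $g(y^-)\le g(x^+)+1$ on every edge arc. Hence $x\in N[Y_{i-1}]\setminus Y_i$ implies $g(x^-)\le i<g(x^+)$. The same inequalities hold with $i=0$ for $x\in X_0\setminus Y_0$. Thus
$$F(Y)\le|S\setminus X_0|+\sum_x\bigl(g(x^+)-g(x^-)\bigr)^+\le F(X),$$
contradicting leanness. □

### C. Confining the Late Moves

**Theorem 13** *With probability at least $1-V^{-3}$, the following holds for all $S$, $C$ and $T$. If a plan with horizon $T$ exists, then there is one in which every move after step $3\tau$ uses an edge of $G'$.*

PROOF. Assume the event of Lemma 11, and let $T>3\tau$. For vertex sets $X_0,\dots,X_{T-1}$, not necessarily nested, and $X_T=V\setminus C$, put
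$$K_j(X)=|S\setminus X_0|+\sum_{t=1}^j|N[X_{t-1}]\setminus X_t|+\sum_{t=j+1}^T|N'[X_{t-1}]\setminus X_t|.$$
By Menger's theorem, $\mu_j=\min_XK_j(X)$ is the largest number of disjoint paths from starts to goals in the time-expanded network when the steps after $j$ use $G'$. So $\mu_j$ is nondecreasing in $j$, and $\mu_T=n$. We must show that $\mu_{3\tau}=n$.

For a minimizer $X$ of $K_j$, let $\beta_t=|\partial X_t|$ if $t<j$, and $\beta_t=|\partial'X_t|$ otherwise. The term of step $t$ is at least $|X_{t-1}|+\beta_{t-1}-|X_t|$, and $|S\setminus X_0|\ge n-|X_0|$. Summing and using $K_j(X)\le n$ gives
$$\sum_{t=0}^{T-1}\beta_t\le V.\tag{8}$$

(Few paths are lost) Let $X$ minimize $K_\tau$. By (8), some $\sigma<\tau$ has $\beta_\sigma\le V/\tau$, and at most $V/\gamma$ indices $t\in[\tau,T-1]$ have $\beta_t\ge\gamma$. Delete the sets with these indices, letting each remaining set keep its neighborhood operator. This does not increase the sum, because $|P\setminus R|\le|P\setminus Q|+|Q\setminus R|$ for all sets and every set lies in its closed neighborhood. By (6), each remaining use of $N'$ can be replaced by $N$.

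Restore the length of the sequence by repeating $X_\sigma$, at a cost of $\beta_\sigma$ per repetition. We obtain
$$n=\mu_T\le\mu_\tau+\frac{V^2}{\gamma\tau}<\mu_\tau+\tau.$$

(A nested minimizer) The $\tau+1$ integers $\mu_{2\tau}\le\dots\le\mu_{3\tau}$ thus lie in $(n-\tau,n]$. So $\mu_{j-1}=\mu_j$ for some $j$ with $2\tau<j\le3\tau$. Take a minimizer $X$ of $K_j$ of largest total size. With $\kappa=0$, $m=T-1$ and $p_t=-\mathbf 1_{X_t}$, we have $K_j(X)=n+I_j(p)$. Lemma 4 gives
$$K_j(X_0,\ X_0\cup X_1,\ \dots,\ X_{T-2}\cup X_{T-1})\le2\mu_j-\mu_{j-1}=\mu_j.$$
By the choice of $X$, this sequence equals $X$. Hence $K_j$ has a minimizer with $X_0\subseteq\dots\subseteq X_{T-1}$.

(No path is lost) Now let $X$ have the smallest total size among the nested minimizers of $K_j$. By (8), some $\sigma\in[\tau,2\tau)$ has $|\partial X_\sigma|\le V/\tau<\gamma$. We prove by induction that $N'[X_t]=N[X_t]$ for $\sigma\le t<T$. The case $t=\sigma$ follows from (6).

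Let $t>\sigma$. By the induction hypothesis and $\sigma<j$, the terms of $K_j(X)$ up to step $t$ add up to $F(X_0,\dots,X_t)$. This chain is lean, since a smaller chain with no larger value of $F$ could be substituted into $X$ to give a smaller nested minimizer. Lemma 12, together with $N[X_{t-1}]=N'[X_{t-1}]\subseteq N'[X_t]$, completes the induction.

Consequently, $\mu_{3\tau}\ge\mu_j=K_j(X)=K_T(X)\ge n$. □

**Theorem 14** *There is a randomized algorithm for Problem 1 with running time $(V^{4/3}E^{2/3})^{1+o(1)}\le V^{8/3+o(1)}$. It always returns a valid plan, and the plan is optimal with probability at least $1-V^{-3}$.*

PROOF. Up to logarithmic factors, $G'$ is built in $V^4/\theta^2$ time. For $T<2V$, the network that uses $G$ in the first $3\tau$ steps and $G'$ afterward has $O(\tau E+(\gamma+h)V^2)$ arcs. Up to logarithmic factors, this is $\theta E+V^4/\theta^2$. Choose $\theta=\min\{V,\lceil(V^4/E)^{1/3}\rceil\}$, and find the least feasible $T$ in this network by binary search and [8].

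The graph $G'$ is connected, so Corollary 8 applied to $G'$ shows that a feasible $T<2V$ always exists. Theorem 13 gives optimality. □

## VII. CONCLUSION AND OPEN PROBLEMS

We showed that the time expansion for interchangeable agents needs only $O(n)$ copies of each vertex, and that its late layers need only a sparse subgraph. The first fact yields any point of the tradeoff between makespan and total distance in $(nE)^{1+o(1)}$ time. The second yields an optimal makespan in $V^{8/3+o(1)}$ time on every graph.

The ideal running time is $(E+nV)^{1+o(1)}$, which is almost linear in the size of the input plus the worst-case size of a plan. We reach it when $E=V^{1+o(1)}$, but not for general graphs. Also, Observation 10 concerns only algorithms that list the moves. We do not know whether the number $T^*$ alone can be computed in $O(V^{2-\varepsilon})$ time on sparse graphs when $n=\Theta(V)$. Finally, the best constant in Theorem 7 lies between $1$ and $4$, and its value is open.
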